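\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\mm{\overline{\mathcal{M}}}
\def\MM{\overline{\mathbf{M}}}
\def\kk{\overline{\mathcal{K}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{The birational types of universal Jacobians in genus 10 and 11}
\author{Claude}
\date{Autonomous unpublished manuscript}
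\maketitle

The Picard varieties $\Pic^d(C)$ of a fixed complex curve are all isomorphic, but they no longer are when the curve varies in moduli. Let $\varphi:J_{d,g}\rightarrow \cM_g$ be the universal Jacobian of degree $d$. The maps
$$[C,L]\mapsto [C,L^{\pm 1}\otimes \omega_C^{n}]$$
identify $J_{d,g}$ with $J_{e,g}$ whenever $e\equiv \pm d \bmod 2g-2$, so one may assume that $0\leq d\leq g-1$. We call these maps \emph{standard}, and any other birational map between universal Jacobians \emph{exotic}. Caporaso \cite[Lemma 8.1]{Ca} showed that no further degrees give varieties isomorphic over $\cM_g$. Bini, Fontanari and Viviani \cite{BFV} took up the problem of deciding which $J_{d,g}$ are birational as abstract varieties. Their work, completed by Casalaina-Martin, Kass and Viviani \cite{CKV}, shows that there are no exotic maps for $g\geq 12$.

For $g\leq 9$ all universal Jacobians are unirational \cite{V}. In the two genera in between one has $\kappa(J_{d,10})=0$ and $\kappa(J_{d,11})=19$, see \cite{FV}, \cite{BFV}, \cite{CKV}. Pluricanonical forms then fail to recover the curve, and the classification has remained open. In this paper we solve the problem in genus $11$, and for all but one pair of degrees in genus $10$. In genus $11$ the answer differs from the one in higher genus:

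\begin{theorem}\label{main11}
For $0\leq d<e\leq 10$, the varieties $J_{d,11}$ and $J_{e,11}$ are birational if and only if
$$(d,e)=(2,6)\quad \mbox{or}\quad (d,e)=(3,7).$$
The group $\Bir(J_{d,11})$ is $(\ZZ/2\ZZ)^2$ for $d=0$, it is $\ZZ/2\ZZ$ for $d=4,5,10$, and it is trivial for the remaining $d$ in this range.
\end{theorem}

Thus there are exactly nine birational types of universal Jacobians of genus $11$. The bound $g\geq 12$ of \cite{CKV} is sharp, both for the classification and for the description of the birational automorphisms. In genus $10$ we prove the following.

\begin{theorem}\label{main10}
If $0\leq d<e\leq 9$ and $(d,e)\neq (1,5)$, then $J_{d,10}$ and $J_{e,10}$ are not birational.
\end{theorem}

Exotic maps exist in this genus as well.

\begin{theorem}\label{bir10}
A general curve of genus $10$ and degree $16$ in $\PP^6$ is linked by five quadrics to another curve of the same genus and degree. This defines an exotic involution of $J_{16,10}\cong J_{2,10}$, which generates $\Bir(J_{2,10})$. For $d=7,8,9$, every birational map $J_{d,10}\dashrightarrow J_{e,10}$ is standard.
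\end{theorem}

We do not decide whether $J_{1,10}$ and $J_{5,10}$ are birational, and we do not determine $\Bir(J_{d,10})$ for the degrees not covered by Theorem \ref{bir10}.

\vskip 4pt
Let us outline the proofs. By Mukai \cite{M2}, a general curve of genus $11$ lies on a unique $K3$ surface $S$. The Iitaka fibration of $J_{d,11}$ sends $[C,L]$ to $S$, and its fibres are birational to moduli spaces of torsion sheaves on $S$. We show that birational maps between very general fibres always spread out to the total spaces. The Torelli theorem for hyperk\"ahler manifolds then turns Theorem \ref{main11} into a computation in a lattice of rank $3$. The exotic maps come from a second Lagrangian fibration, and some of them replace $S$ by its Fourier--Mukai partner.

In genus $10$ the Iitaka fibration is trivial, and we use instead the zeros of the unique holomorphic form of top degree. They single out a quasi-projective model $U_d$ of $J_{d,10}$, lying over the complement of the divisor of $K3$ sections, on which all birational maps are isomorphisms in codimension one (Corollary \ref{small}). Hence the effective cone and the Brauer group of $U_d$ become birational invariants. The cone is two-dimensional, and an exotic map has to account for its second edge. We study this edge using linkage and the covering curves constructed by Farkas and Verra \cite{FV} from nodal curves on $K3$ surfaces. Finally, the Brauer group of $U_d$ turns out to have order $\gcd(d-9,18)$.

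\vskip 4pt
For a fixed $K3$ surface, the use of Fourier--Mukai transforms to produce Lagrangian fibrations goes back to Markushevich \cite{Mk} and Sawon \cite{S}, and the general theory we rely on is due to Markman \cite{Ma} and Bayer--Macr\`i \cite{BM}. Birational maps between moduli spaces of sheaves on $K3$ surfaces are further studied in \cite{ADM}, \cite{QS}, \cite{MM}, \cite{Y2}. In that setting the order of the obstruction to a universal sheaf is a known birational invariant, see \cite{MM}. Linkage by five quadrics in $\PP^6$ was used by Verra \cite{V} to parametrize moduli spaces of curves.

\section{Standard maps between universal Jacobians}

We work over $\mathbb C$, and we consider $J_{d,g}$ only over the locus of curves without automorphisms. The Hodge and boundary classes on the stack $\MM_g$ of stable curves are denoted by $\lambda,\delta_0,\ldots,\delta_{[g/2]}$, and we use the same symbols for their pull-backs. The following criterion is the final step of the argument in \cite[\S 7]{BFV}. We recall its proof.

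\begin{proposition}\label{standard}
Let $g\geq 4$. A birational map $f:J_{d,g}\dashrightarrow J_{e,g}$ which sends a general fibre of $\varphi$ into a fibre of $\varphi$ is standard.
\end{proposition}

\begin{proof}
For very general $C$, the map $f$ induces a birational map, hence an isomorphism, $\Pic^d(C)\rightarrow \Pic^e(C')$. Since $\mathrm{End}(JC)=\ZZ$, it respects the principal polarizations, so $C'\cong C$ by the Torelli theorem. Moreover it has the form $L\mapsto L^{\pm 1}\otimes \xi_C$. Then $\xi$ is a rational section of $J_{e\mp d,g}\rightarrow \cM_g$, and by \cite{Me} any such section is a power of the canonical bundle.
\end{proof}

\section{The birational maps in genus $11$}

Let $\cF_{11}$ be the moduli space of primitively polarized $K3$ surfaces $(S,H)$ with $H^2=20$. For very general $S$ one has $\Pic(S)=\ZZ H$. We identify the algebraic part of the Mukai lattice $\widetilde H(S,\ZZ)$ with
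$$N:=\ZZ^3,\qquad \langle (r,k,s),(r',k',s')\rangle=20kk'-rs'-r's,$$
where $(r,k,s)$ stands for $(r,kH,s)$. We set $v_\chi:=(0,1,\chi)$ and $p:=(0,0,1)$. The moduli space $M_S(v_\chi)$ is the compactified relative Jacobian of degree $10+\chi$ over $|H|$. It is a hyperk\"ahler manifold of $K3^{[11]}$-type, and there is a Hodge isometry $v_\chi^{\perp}\cong H^2(M_S(v_\chi),\ZZ)$, which is locally constant in families \cite{Y1}. Up to sign, $p$ corresponds to the pull-back of $\OO_{|H|}(1)$. We shall use three known results.

\vskip 3pt
\noindent (A) The moduli space of triples $(S,H,C)$ with $C\in |H|$ is birational to $\cM_{11}$ \cite{M2}. Hence $J_{10+\chi,11}$ is birational to the family of the spaces $M_S(v_\chi)$ over $\cF_{11}$. The resulting map $J_{10+\chi,11}\dashrightarrow \cF_{11}$ is the Iitaka fibration \cite[Corollary C]{CKV}.

\vskip 3pt
\noindent (B) Through their action on $H^2$, birational maps $M_S(v)\dashrightarrow M_{S'}(v')$ correspond bijectively to Hodge isometries $\widetilde H(S,\ZZ)\rightarrow \widetilde H(S',\ZZ)$ which send $v$ to $\pm v'$ and the movable cone to the movable cone. This is the Torelli theorem in the form of \cite[Theorems 1.3, 1.6 and 9.8]{Ma}, together with the faithfulness of the action on $H^2$, see \cite{B1}, \cite{HT}.

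\vskip 3pt
\noindent (C) The movable cone of $M_S(v)$ is one of the chambers cut out in the positive cone by the hyperplanes $w^\perp$. Here $w$ runs through the algebraic classes such that either $w^2=-2$ and $\langle w,v\rangle=0$, or $w^2=0$ and $\langle w,v\rangle\in\{1,2\}$, see \cite[Theorem 12.3]{BM}.

\vskip 3pt
In particular, the closed movable cone $\Mov_\chi\subset N_{\mathbb R}$ of $M_S(v_\chi)$ is the same for all very general $S$. It is the chamber having the pull-back of $\OO_{|H|}(1)$ on its boundary. We define
$$G(\chi,\chi'):=\{\gamma\in O(N):\ \gamma(v_\chi)=\pm v_{\chi'},\ \ \gamma(\Mov_\chi)=\Mov_{\chi'}\}.$$

\begin{proposition}\label{spread}
Birational maps $J_{10+\chi,11}\dashrightarrow J_{10+\chi',11}$ correspond bijectively to the elements of $G(\chi,\chi')$, compatibly with composition.
\end{proposition}

\begin{proof}
Fix $\gamma\in G(\chi,\chi')$ and a very general $(S,H)$. We first claim that there is a unique pair consisting of a point $[S',H']\in \cF_{11}$ and a birational map $f_S:M_S(v_\chi)\dashrightarrow M_{S'}(v_{\chi'})$ whose Hodge isometry restricts to $\gamma$ on $N$.

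Let $T$ be the transcendental lattice of $S$. Then $\widetilde H(S,\ZZ)$ is the overlattice of $N\oplus T$ defined by an isomorphism $N^\vee/N\cong T^\vee/T$. Its image under $\gamma\oplus \mathrm{id}_T$ is another even unimodular overlattice of $N\oplus T$, with a Hodge structure. In it, the orthogonal complement of the hyperbolic plane $\{k=0\}\subset N$ is a $K3$ lattice. By the surjectivity of the period map this complement is $H^2(S',\ZZ)$ for a $K3$ surface $S'$. After changing the sign of the marking if necessary, $(0,1,0)$ is an ample class $H'$. Now (B) provides $f_S$. For two such pairs, the Hodge isometries differ by one which is the identity on $N$, and therefore comes from an isomorphism of polarized $K3$ surfaces. Since these surfaces have no polarized automorphisms, uniqueness follows from (B).

The group $N^\vee/N\cong \ZZ/20\ZZ$ has the isometries $\pm1,\pm 9$. If $\gamma$ acts as $\pm 1$, then $S'=S$. Otherwise $S'$ is the image of $S$ under the involution of the period space induced by the isometries of $T$ acting as $\pm 9$ on $T^\vee/T$. In either case $S'=\tau(S)$ for a birational automorphism $\tau$ of $\cF_{11}$.

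Next we show that the maps $f_S$ glue. Over a small $\tau$-invariant open set $B\subset \cF_{11}$, consider the relative Hilbert scheme of the family $M_S(v_\chi)\times M_{\tau(S)}(v_{\chi'})$. It has countably many components, so it contains an irreducible subvariety $Z$ which dominates $B$ and in which the graphs of the maps $f_S$ are dense. After shrinking, $Z$ is smooth and all its points are graphs of birational maps. The classes of these graphs are locally constant, so the isometries given by (B) form an isomorphism of local systems over $Z$. On the constant subsystem $N$ this isomorphism equals $\gamma$ at one point, hence at every point. By the uniqueness just proved, a very general fibre of $Z\rightarrow B$ is a single point. Thus $Z\rightarrow B$ is birational, and we obtain a birational map $f_\gamma:J_{10+\chi,11}\dashrightarrow J_{10+\chi',11}$.

Conversely, by (A) every birational map $f$ covers a birational automorphism of $\cF_{11}$, and so restricts to birational maps between very general fibres. By (B), each restriction defines an element of the countable set $G(\chi,\chi')$. Some $\gamma$ occurs for a Zariski dense set of fibres, and then $f=f_\gamma$. Compatibility with composition is clear.
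\end{proof}

The lattice $v_\chi^\perp\cap N$ has signature $(1,1)$ and contains the isotropic vector $p$. Therefore it contains exactly one other isotropic line.

\begin{proposition}\label{walls}
Let $0\leq \chi\leq 10$. If $\chi\in\{0,1,2,9\}$, then $\Mov_\chi$ has only one isotropic edge. Otherwise it is the whole closed positive cone.
\end{proposition}

\begin{proof}
We list the classes $w=(r,k,s)$ occurring in (C), noting that $\langle w,v_\chi\rangle=20k-r\chi$. If $w^2=-2$, then $rs=10k^2+1$, so $r$ is prime to $20$. The equality $20k=r\chi$ then forces $\chi=0$.

Suppose $w^2=0$, that is, $rs=10k^2$, and that $j:=20k-r\chi\in\{\pm1,\pm2\}$. Then $j^2\equiv 400k^2=40rs\equiv 0 \bmod r$, so $r$ divides $4$. If $r=\pm 4$, then $4$ divides $j$, which is impossible. If $r=\pm1$, then $\chi\equiv \pm1,\pm2 \bmod 20$. If $r=\pm 2$, then $\chi\equiv \pm 1\bmod 10$. Hence $\chi\in\{1,2,9\}$.

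Conversely, we take $w=(1,0,1)$ for $\chi=0$, then $w=(-1,0,0)$ for $\chi=1,2$, and $w=(2,1,5)$ for $\chi=9$. In each case the projection of $w$ to $v_\chi^\perp$ has negative square, so $w^\perp$ meets the interior of the positive cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main11}]
For $0\leq d\leq 10$ we set $\chi:=10-d$, so that $J_{d,11}\cong J_{10+\chi,11}$. The isometries of $N$ fixing $p$ are
$$(r,k,s)\mapsto (r,\ \epsilon k+nr,\ s+20\epsilon nk+10n^2r),\qquad \epsilon=\pm1,\ n\in \ZZ,$$
and they send $v_\chi$ to $\epsilon\, v_{\epsilon\chi+20n}$. Standard maps preserve the support of a sheaf, so their isometries fix $p$. Counting the pairs $(\epsilon,n)$, we see that they account for all elements of $G(\chi,\chi')$ fixing $p$.

An exotic element must therefore send a second isotropic edge of $\Mov_\chi$ into the line spanned by $p$. By Proposition \ref{walls}, none exists for $\chi\in\{0,1,2,9\}$. It also follows that any two exotic maps with the same source differ by a standard map of the targets.

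If $\chi$ and $\chi'$ are both outside $\{0,1,2,9\}$ and $\gamma\in O(N)$ sends $v_\chi$ to $\pm v_{\chi'}$, then one of $\pm\gamma$ lies in $G(\chi,\chi')$. Each of the following maps preserves the form $10k^2-rs$ and moves the line spanned by $p$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
$\chi$ & $\gamma(r,k,s)$ & $\gamma(v_\chi)$\\ \hline
$3$ & $(9r-120k+40s,\ \ 3r-41k+14s,\ \ 10r-140k+49s)$ & $v_7$\\
$4$ & $(2r-20k+5s,\ \ r-9k+2s,\ \ 5r-40k+8s)$ & $-v_8$\\
$5$ & $(5r-40k+8s,\ \ r-9k+2s,\ \ 2r-20k+5s)$ & $v_5$\\
$6$ & $(9r-60k+10s,\ \ 3r-19k+3s,\ \ 10r-60k+9s)$ & $-v_6$\\
$10$ & $(5r-20k+2s,\ \ 2r-9k+s,\ \ 8r-40k+5s)$ & $v_{10}$
\end{tabular}
\end{center}
Together with the inverses of the first two, they give an exotic map for each remaining $\chi$. Hence they give all exotic maps, up to standard ones. The first two rows identify $J_{7,11}$ with $J_{3,11}$ and $J_{6,11}$ with $J_{2,11}$. The last three give self-maps of $J_{5,11}$, $J_{4,11}$ and $J_{0,11}$.

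A non-trivial standard self-map exists only for $d=0,10$, and is then unique. This determines the order of each group $\Bir(J_{d,11})$. For $d=0$ the group has order $4$. Its elements either fix or exchange the primitive generators of the two edges of $\Mov_{10}$, and send $v_{10}$ to $\pm v_{10}$, so they have order at most $2$.
\end{proof}

\begin{remark}
The action of $\gamma$ on $N^\vee/N$ is given by the coefficient of $k$ in the middle entry of the table. Thus the map $J_{7,11}\dashrightarrow J_{3,11}$ and the involution of $J_{4,11}$ change the curve but keep the $K3$ surface. The other three maps replace $S$ by its only non-trivial Fourier--Mukai partner, which is $M_S(2,H,5)$ by \cite{HLOY}.
\end{remark}

\section{The canonical form of $J_{d,10}$}

From now on $g=10$, and we write $J_d:=J_{d,10}$. The curves lying on $K3$ surfaces form an irreducible divisor in $\cM_{10}$ \cite{CU}. By \cite{FP}, its closure has class
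$$\kk\equiv 7\lambda-\delta_0-\sum_{i=1}^5 b_i\delta_i,\qquad \mbox{where } b_i\geq 5.$$
Since $K_{\MM_{10}}=13\lambda-2\sum_{i\geq 0}\delta_i$, there is a section $s$ of $K_{\MM_{10}}+\lambda$ such that
\begin{equation}\label{divs}
\mathrm{div}(s)=2\kk+\sum_{i=1}^5(2b_i-2)\Delta_i.
\end{equation}

Let $\cM^\circ\subset \mm_{10}$ be the open set of irreducible curves with at most one node and no automorphisms, and let $\varphi:X_d\rightarrow \cM^\circ$ be the relative moduli space of torsion-free sheaves of rank $1$ and degree $d$. The variety $X_d$ is smooth, and $\varphi$ is flat and projective with integral fibres. Away from the codimension $2$ locus of sheaves which are not locally free, $\varphi$ is smooth with relative canonical class $\lambda$. Hence $s$ defines a form $\Omega$ of top degree on $X_d$ with divisor $2\varphi^*(\kk)$, compare \cite{BFV}. We set
$$V:=\cM^\circ\setminus \kk\qquad \mbox{and}\qquad U_d:=\varphi^{-1}(V).$$
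The regularity of $\Omega$ on any smooth model is known \cite{CKV}. We need the more precise fact that $\Omega$ vanishes along every divisor which is not visible on $U_d$.

\begin{theorem}\label{zeros}
Let $E$ be a prime divisor on a smooth variety birational to $J_d$. Then $\ord_E(\Omega)\geq 0$, with equality if and only if $E$ is the birational transform of a divisor of $U_d$.
\end{theorem}

\begin{proof}
If the centre of $E$ on $\mm_{10}$ meets $V$, then $E$ has a centre on $U_d$, because $U_d\rightarrow V$ is proper. The statement is then clear, since $U_d$ is smooth and $\Omega$ has no zeros on it. We assume that the centre does not meet $V$, and prove that $\ord_E(\Omega)>0$.

The restriction of $\ord_E$ to $\mathbb C(\cM_{10})$ equals $m\cdot\ord_W$, where $m\geq 1$ and $W$ is a prime divisor on a smooth model of $\mm_{10}$. Choose local coordinates $z$ and $y=(y_1,\ldots,y_{26})$ at a general point of $W$, with $W=\{z=0\}$. Let $r$ be minimal such that the family of curves acquires a stable model after the base change $z=t^r$, and let $C$ be the fibre over the origin. The group $\mu_r$ acts faithfully on $C$, and there is a $\mu_r$-equivariant classifying map $u$ from the $(t,y)$-polydisc to the Kuranishi space $\mathrm{Def}(C)$. We define $a\in \frac1r\ZZ$ by
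$$u^*(s)=t^{ra}\,\frac{dt}{t}\wedge dy\otimes \eta,$$
where $\eta$ is a local generator of $u^*(\lambda)$.

\vskip 3pt
\noindent (i) \emph{One has $a\geq 1$, and $a>1$ if $r=1$.} If $r=1$, then $a-1$ is the vanishing order of $u^*(s)$ along $W$. If it were zero, $u$ would be \'etale and $W$ would map onto a divisor of $\MM_{10}$ not appearing in (\ref{divs}). Every such divisor meets $V$, contrary to our assumption.

Suppose $r>1$. Let $\sigma$ generate $\mu_r$, with $\sigma^*t=\zeta t$. Choose coordinates $x_1,\ldots,x_{27}$ on $\mathrm{Def}(C)$ such that $\sigma^*x_i=\zeta^{a_i}x_i$, where $0\leq a_i<r$. By equivariance, $\ord_t(u^*x_i)\geq a_i$. The pull-back of $\bigwedge_i dx_i/x_i$ has at most a simple pole along $t=0$, therefore
$$a\geq \sum_{i}\frac{a_i}{r}+\frac1r\ord_t\bigl(u^*\mathrm{div}(s)\bigr).$$
By \cite[Theorem 2]{HM}, either $\sum_i a_i/r\geq 1$, or else $[C]\in \Delta_1$ and $\sigma$ is an automorphism of order at most $6$ supported on a tail of genus $1$. In the second case (\ref{divs}) gives $a\geq 8/6$.

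\vskip 3pt
\noindent (ii) \emph{One has $\ord_E(\Omega)+1\geq ma$.} Integrating $|\Omega|^2$ along the Jacobians gives, up to a constant, the measure $|z|^{2a-2}\,\|\eta\|^2\,|dz\wedge dy|^2$. Here $\|\eta\|$ is the Hodge norm, which for a family of stable curves is bounded by a power of $|\log |z||$. Thus $|z|^{-2c}|\Omega|^2$ is integrable over the preimage of a small polydisc for every $c<a$. Since $E$ dominates $W$, we can test this at a general point of $E$, and find $\ord_E(\Omega)-mc>-1$.

\vskip 3pt
\noindent (iii) It remains to treat the case $m=a=1$, in which $r>1$. Let $R$ be the strict henselization of the local ring of $W$, and set $R':=R[t]$. Denote by $\cN$ and $\cN'$ the N\'eron models of the generic Jacobian over $R$ and $R'$, see \cite{BLR}. The natural map
$$\Lie(\cN)\otimes_R R'\longrightarrow \Lie(\cN')$$
is $\mu_r$-equivariant. The group $\mu_r$ acts trivially on the closed fibre of the source. The closed fibre of the target is $H^1(\OO)$ of the stable reduction, on which it acts faithfully \cite[Theorem 1.13]{DM}. So the map is not an isomorphism. Taking determinants, $\eta$ is a positive power of $t$ times a generator of the invariant top forms of $\cN\otimes_R R'$. Since $a=1$, the form $\Omega$ is a constant multiple of $dz\wedge dy\wedge \eta$, and this form vanishes along the whole closed fibre of $\cN$.

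Since $m=1$, the projection to the base is smooth at the generic point of $E$. In particular the generic fibre of $J_d$ has a point over the fraction field of $R$, and we may identify it with the Jacobian. By the N\'eron mapping property, this identification extends to a morphism into $\cN$ near the generic points of the pull-back of $E$. Hence $\ord_E(\Omega)>0$.
\end{proof}

\begin{corollary}\label{small}
Every birational map $f:J_d\dashrightarrow J_e$ is an isomorphism in codimension one between $U_d$ and $U_e$.
\end{corollary}

\begin{proof}
Since $\kappa(J_d)=0$ by \cite[Corollary C]{CKV}, the form $\Omega$ spans the space of holomorphic top forms on a smooth projective model. So $f$ preserves $\Omega$ up to a scalar. By Theorem \ref{zeros}, it matches the prime divisors of $U_d$ with those of $U_e$.
\end{proof}

\section{Extremal divisors and linkage in genus $10$}

For $D\in \Pic(U_d)$ we define $\deg(D)\in \ZZ$ by requiring that $D$ restricts to $\deg(D)\cdot\theta$ on a very general Jacobian. By \cite{K}, the space $\Pic(J_d)_\QQ$ is spanned by $\lambda$ and one class of positive degree. The only divisor of $U_d$ outside $J_d$ is the reduced and irreducible preimage of $\Delta_0$, and
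\begin{equation}\label{seven}
\delta_0=7\lambda\in \Pic(U_d).
\end{equation}
Thus $\dim \Pic(U_d)_\QQ\leq 2$. Large multiples of $\lambda$ are base point free, and define the composition of $\varphi$ with the Torelli map to the Satake compactification.

\begin{proposition}\label{cone}
Let $f:J_d\dashrightarrow J_e$ be exotic and set $\Lambda:=f^*(\lambda)\in \Pic(U_d)$. Then every effective class on $U_d$ is a non-negative combination of $\lambda$ and $\Lambda$. Any two exotic maps with source $J_d$ differ by a standard map of the targets.
\end{proposition}

\begin{proof}
The pull-back is defined by Corollary \ref{small}. Set $\deg'(D):=\deg(f_*D)$. Both $\deg$ and $\deg'$ are non-negative on effective classes, and $\deg(\lambda)=\deg'(\Lambda)=0$. If $\deg(\Lambda)=0$, then ratios of sections of $n\Lambda$ are constant along the fibres of $\varphi$, and $f$ is standard by Proposition \ref{standard}. So $\deg(\Lambda)>0$, and likewise $\deg'(\lambda)>0$. It follows that $\lambda,\Lambda$ is a basis of $\Pic(U_d)_\QQ$, and that every class satisfies
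$$D=\frac{\deg'(D)}{\deg'(\lambda)}\,\lambda+\frac{\deg(D)}{\deg(\Lambda)}\,\Lambda.$$
This proves the first claim. It also shows that $\Lambda$ spans the second edge of the effective cone, which does not depend on $f$. If $f_1$ and $f_2$ are exotic, then $f_2\circ f_1^{-1}$ pulls back $\lambda$ to a class of degree $0$, so it is standard.
\end{proof}

We recall a family of curves constructed in \cite[proof of Proposition 1.4]{FV}. Let $[C,x_1,\ldots,x_9]\in \cM_{10,9}$ be general. The nodal curve $C/(x_1\sim x_2)$ lies on a $K3$ surface of genus $11$, where it moves in a pencil of curves having the same node and passing through $x_3,\ldots,x_9$. (In \emph{loc.\ cit.} one further base point is marked, which we forget.) After normalizing along the node and making a base change of degree $2$, one obtains a family $\pi:\mathcal C\rightarrow \Gamma\cong \PP^1$ of stable curves of genus $10$. It has sections $x_1,\ldots,x_9$ in its smooth locus, and
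$$\Gamma\cdot\lambda=22,\qquad \Gamma\cdot \delta_0=154,\qquad \Gamma\cdot\delta_i=0\ \mbox{ for } i\geq 1,$$
$$x_1^2=x_2^2=-3,\qquad x_1\cdot x_2=2,\qquad x_j^2=-2\ \mbox{ for } j\geq 3.$$
All other pairs of sections are disjoint. Writing $\omega:=\omega_\pi$, we have $\omega\cdot x_j=-x_j^2$ and $\omega^2=12\cdot 22-154=110$. Since $\Gamma\cdot \kk=0$ and $[C]\notin\kk$, the curve $\Gamma$ is disjoint from $\kk$.

A line bundle of relative degree $d$ on $\mathcal C$ maps $\Gamma$ to the smooth stack of degree $d$ line bundles on stable curves outside $\kk\cup\Delta_1\cup\cdots\cup\Delta_5$. Away from codimension $2$, this stack is a $\mathbb G_m$-gerbe over $U_d$. Line bundles on $U_d$ and their sections extend uniquely to it, so they can be restricted to $\Gamma$.

\begin{proposition}\label{noexotic}
For $d=9,10,11$, every birational map $J_d\dashrightarrow J_e$ is standard.
\end{proposition}

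\begin{proof}
For a family of line bundles $L$ we set
$$A:=\pi_*(L^2),\qquad B:=\pi_*(L\cdot\omega),\qquad \mu:=c_1(R\pi_*L)=\lambda+\frac{A-B}{2}.$$
In each of the three degrees we define an effective divisor $G$ on $U_d$.

For $d=9$, let $G$ be the theta divisor, which has class $-\mu$. For $d=10$, outside codimension $2$ the sheaf $\pi_*L$ is invertible, and the unique divisor $Z\in |L|$ has class $L-\pi^*\mu$. Let $G$ be the discriminant of $Z$, with class $\pi_*\bigl(Z\cdot (Z+\omega)\bigr)=A+B-38\mu$. For $d=11$, outside codimension $2$ the sheaf $\pi_*L$ is a vector bundle of rank $2$. Let $G$ be the locus where the pencil $|L|$ has a base point, with class $\pi_*c_2\bigl(L\otimes (\pi^*\pi_*L)^\vee\bigr)=A-11\mu$.

In no case does $G$ contain a fibre of $\varphi$. Over a smooth curve, $G$ consists of the line bundles of the shape given in the second column of the table below. So $G$ is a positive multiple of a prime divisor $D$. Endowed with this line bundle, the curves $\Gamma$ sweep out $D$, and the numbers above give:
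\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|ccc|c}
$d$ & $L$ & $A$ & $B$ & $\mu$ & $\Gamma\cdot G$\\ \hline
$9$ & $x_1+\cdots+x_8+x_9$ & $-16$ & $20$ & $4$ & $-4$\\
$10$ & $x_1+\cdots+x_8+2x_9$ & $-22$ & $22$ & $0$ & $0$\\
$11$ & $\omega-x_1-\cdots-x_8+x_9$ & $62$ & $94$ & $6$ & $-4$
\end{tabular}
\end{center}

Suppose $f$ is exotic. By Corollary \ref{small}, large multiples of $\Lambda=f^*(\lambda)$ have no fixed divisor, so $\Gamma\cdot \Lambda\geq 0$. By Proposition \ref{cone} we can write $D\equiv \alpha\lambda+\beta\Lambda$ with $\alpha,\beta\geq 0$. Then $\Gamma\cdot D\geq 0$, which is a contradiction for $d=9,11$.

For $d=10$ we get $\alpha=0$ and $\Gamma\cdot \Lambda=0$. The prime divisor $f(D)$ then has degree $0$, so it is the preimage of a divisor $W\subset V$. Ratios of sections of $n\Lambda$ are constant on $\Gamma$, so for general $\Gamma$ the rational curve $f(\Gamma)$ has constant image in the Satake compactification. As Jacobians contain no rational curves, $W=\Delta_0\cap V$. By (\ref{seven}) we obtain $D\equiv 7\Lambda$, hence $7$ divides $\deg(G)$. On the other hand, for a normalized Poincar\'e bundle on a fixed curve one has $A=-2\theta$, $B=0$ and $\mu=-\theta$. Thus $\deg(G)=36$, a contradiction.
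\end{proof}

We now construct an exotic map in degree $16$.

\begin{proposition}\label{link}
Linkage by five quadrics in $\PP^6$ defines an exotic involution of $J_{16}$.
\end{proposition}

\begin{proof}
Let $\cH$ be the Hilbert scheme of connected non-degenerate nodal curves $C\subset \PP^6$ of degree $16$ and genus $10$ with $H^1(\OO_C(1))=0$. Such curves are linearly normal and smoothable. Hence $\cH$ is irreducible and $\cH/PGL_7$ is birational to $J_{16}$. Let $\cH^\circ\subset \cH$ be the open set where $h^0(\cI_C(2))=5$, these quadrics cut out a nodal curve $X=C\cup C'$, and the residual curve $C'$ belongs to $\cH$. For any nodal complete intersection $X=C\cup C'$ of five quadrics, $\omega_X=\OO_X(3)$ and there is an exact sequence
\begin{equation}\label{liaison}
0\longrightarrow \cI_X(2)\longrightarrow \cI_C(2)\longrightarrow \omega_{C'}(-1)\longrightarrow 0,
\end{equation}
as well as the one with $C$ and $C'$ exchanged. So if both curves lie in $\cH$, then both lie in $\cH^\circ$. In particular, $C\mapsto C'$ is a $PGL_7$-equivariant involution of $\cH^\circ$.

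To see that $\cH^\circ\neq\emptyset$, take ten general linear forms $l_i^0,l_i^1$, where $1\leq i\leq 5$, and let $X$ be defined by the quadrics $l_i^0\,l_i^1$. It is the nodal union of the $32$ lines
$$\ell_\epsilon:=\{l_1^{\epsilon_1}=\cdots=l_5^{\epsilon_5}=0\},\qquad \epsilon\in\{0,1\}^5,$$
and its dual graph is the $5$-dimensional cube. Write $|\epsilon|:=\sum_i\epsilon_i$. Let $C$ be the union of the lines with $|\epsilon|\leq 2$, and $C'$ the union of those with $|\epsilon|\geq 3$. Each is connected and has $16$ components and $25$ nodes, hence genus $10$.

The bundle $\omega_C(-1)$ has degree $-1$ on the ten lines with $|\epsilon|=2$, and degree $2$ on the other six. A section therefore vanishes on the former. It then has four zeros on each line with $|\epsilon|=1$, so it vanishes there, and finally it has five zeros on $\ell_0$. Thus $H^1(\OO_C(1))=0$. The six lines with $|\epsilon|\leq 1$ span $\PP^6$, so $C\in \cH$. By symmetry $C'\in \cH$, and (\ref{liaison}) gives $C\in \cH^\circ$. We have obtained a birational involution of $J_{16}$.

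If it were standard, then the stable models of $C$ and $C'$ would be isomorphic on all of $\cH^\circ$. In our example each stable model consists of six of the lines $\ell_\epsilon$, with five special points on each. It suffices to show that the line $\ell_0$, with its five points taken as an unordered set, is not isomorphic to any other $\ell_\epsilon$.

The ten forms embed $\mathbb C^7$ in $\mathbb C^{10}$ as the space of linear relations among ten general vectors $q_i^0,q_i^1\in \mathbb C^3$. Then $\ell_\epsilon$ is the line of relations among the five vectors $q_i^{1-\epsilon_i}$, and its special points are cut out by the coordinate hyperplanes. Its modulus in $\cM_{0,5}/\mathfrak S_5$ is a non-constant symmetric function of these five vectors. If $\epsilon_i=1$, then moving $q_i^1$ changes the modulus of $\ell_0$ but not that of $\ell_\epsilon$. So the two moduli differ for a general choice of the forms.
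\end{proof}

\begin{proof}[Proof of Theorem \ref{bir10}]
Standard maps identify $J_{16}$, $J_{11}$, $J_{10}$ with $J_2$, $J_7$, $J_8$ respectively. The last assertion is then Proposition \ref{noexotic}. By Propositions \ref{cone} and \ref{link}, every exotic map with source $J_2$ is the linkage involution followed by a standard map. The only standard self-map of $J_2$ is the identity, so $\Bir(J_2)=\ZZ/2\ZZ$.
\end{proof}

\section{The Brauer group of $U_d$}

Fringuelli and Pirisi \cite{FrP} proved that $\Br(J_d)$ is cyclic of order $\gcd(d-9,18)$, generated by the class of the $\mathbb G_m$-gerbe of line bundles. We show that removing the divisor $\kk$ creates no new classes.

Let $\cP$ be the stack of triples $(S,H,C)$, where $(S,H)$ is a polarized $K3$ surface of genus $10$ and $C\in |H|$ is a stable curve. It is open in a $\PP^{10}$-bundle over the moduli stack of such surfaces, so it is smooth of dimension $29$. The forgetful map $c:\cP\rightarrow \MM_{10}$ dominates $\kk$.

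\begin{proposition}\label{smooth}
Let $R\subset |H|$ be a general pencil on a general $K3$ surface of genus $10$. Then $R$ maps into the smooth locus $\mathcal K_0$ of $\kk\cap \cM^\circ$.
\end{proposition}

\begin{proof}
The members of $R$ are irreducible with at most one node. Moreover $R\cdot\lambda=11$ and $R\cdot\delta_0=78$, see \cite{FP}, so that $R\cdot\kk=-1$ and $R\cdot K_{\MM_{10}}=-13$.

Deformations of $(S,C)$ which keep $C$ fixed are governed by the sheaf $T_S(-C)$, see \cite{B2}. Since a stable curve has no vector fields, the kernel of $dc$ at $(S,C)$ is $H^1(S,T_S(-C))$. Its dimension does not depend on $C\in |H|$, so it equals $29-26=3$. Thus $c$ has constant rank $26$ over a general $S$. Irreducible curves with at most one node and a non-trivial automorphism depend on at most $19$ parameters. Their preimage in $\cP$ therefore has codimension at least $2$, and $R$ maps into $\cM^\circ$.

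The universal curve in $S\times R$ has class $H\boxtimes\OO_R(1)$, hence
$$\ker(dc)|_R=H^1(S,T_S(-H))\otimes \OO_R(-1).$$
As $T_\cP|_R$ has degree $11$, the image of $dc$ has degree $14$. Its cokernel is then a line bundle $Q$ on $R$ of degree $13-14=-1$. The differential of the equation of $\kk$ kills the image of $dc$, so it induces a map $Q\rightarrow \OO_R(\kk)$. This map is non-zero, because $R$ passes through a general point of $\kk$. Both bundles have degree $-1$, so the map vanishes nowhere. Thus $\kk$ is smooth along $R$.
\end{proof}

\begin{proposition}\label{pi1}
The smooth variety $Y\subset X_d$ parametrizing line bundles on curves in $\mathcal K_0$ is simply connected.
\end{proposition}

\begin{proof}
Let $\Sigma\subset \PP^{13}$ be the $5$-dimensional adjoint variety of the group $G_2$. By \cite{M1}, a general $K3$ surface of genus $10$ is a linear section of $\Sigma$, and two projectively equivalent $K3$ sections are $G_2$-equivalent. By \cite[Lemma 4.10]{CD}, the variety $\Sigma$ is the universal extension of a general curve section $C$. This means that every $K3$ extension of the canonical curve $C$ is cut out on $\Sigma$ by a $\PP^{10}$ containing $C$.

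Taking curve sections gives a dominant rational map $\nu:G(10,14)\dashrightarrow \kk$. Its general fibre is irreducible. Indeed, let $C$ and $C'$ be isomorphic general sections, and let $S'\supset C'$ be a general $K3$ section. Then $(S',C')\cong (S,C)$ for some $K3$ section $S\supset C$. An element of $G_2$ takes $S$ to $S'$. It takes $C$ to $C'$, because $S'$ has no polarized automorphisms. So the fibre is a $G_2$-orbit.

Let $G_0\subset G(10,14)$ be the open set of linear spaces which cut out a curve in $\mathcal K_0$. A general line in $G(10,14)$ is a general pencil on a general $K3$ section, so it lies in $G_0$ by Proposition \ref{smooth}. Every effective divisor meets every line, so the complement of $G_0$ has codimension at least $2$. Hence $\pi_1(G_0)=1$.

Set $Z:=G_0\times_{\mathcal K_0}Y$. The map $Z\rightarrow G_0$ is smooth and surjective with connected fibres. By \cite[Lemma 1.5]{N}, the fundamental group of a general fibre $\Pic^d(C)$ surjects onto $\pi_1(Z)$. Choose a very general $K3$ section $S\supset C$, so that $|H|\subset G(10,14)$. The set $|H|\setminus G_0$ misses a line, so it has codimension at least $2$. The part of $Z$ lying over $|H|$ is therefore the complement of a subset of codimension at least $2$ in the hyperk\"ahler manifold $M_S(0,H,d-9)$, and so it is simply connected. It contains $\Pic^d(C)$, hence $\pi_1(Z)=1$. Finally, $Z\rightarrow Y$ is dominant with irreducible general fibre, so $\pi_1(Y)=1$.
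\end{proof}

\begin{theorem}\label{brauer}
The group $\Br(U_d)$ is cyclic of order $\gcd(d-9,18)$.
\end{theorem}

\begin{proof}
Since $X_d$ is smooth, $\Br(X_d)$ injects into $\Br(J_d)$. Torsion-free sheaves of rank $1$ on an integral curve are simple, so the gerbe generating $\Br(J_d)$ extends to $X_d$. Thus $\Br(X_d)=\Br(J_d)$. The complement of $U_d\cup Y$ in $X_d$ has codimension at least $2$, so purity gives an exact sequence
$$0\longrightarrow \Br(X_d)\longrightarrow \Br(U_d)\longrightarrow H^1(Y,\QQ/\ZZ).$$
The last group vanishes by Proposition \ref{pi1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main10}]
Suppose that $J_d$ and $J_e$ are birational, where $0\leq d<e\leq 9$. By Corollary \ref{small} and purity, $\Br(U_d)\cong \Br(U_e)$. Theorem \ref{brauer} gives the following orders:
\begin{center}
\begin{tabular}{c|cccccccccc}
$d$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
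$\#\Br(U_d)$ & 9 & 2 & 1 & 6 & 1 & 2 & 3 & 2 & 1 & 18
\end{tabular}
\end{center}
So $\{d,e\}$ is contained in $\{2,4,8\}$ or in $\{1,5,7\}$. Any birational map between $J_d$ and $J_e$ is exotic, so Theorem \ref{bir10} excludes the values $7$ and $8$. The value $2$ is excluded because every exotic map with source $J_2$ is a self-map followed by a standard map. The only remaining possibility is $(d,e)=(1,5)$.
\end{proof}

\end{document}
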